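\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, mathrsfs, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\thethm.\arabic*), leftmargin=*,
  before={\setcounter{enumi}{\value{equation}}},
  after={\setcounter{equation}{\value{enumi}}}}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\what}{\widehat}
\newcommand{\sEnd}{\mathscr{E}\!\mathit{nd}}
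\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\title[Hodge symmetry and uniformisation]{Hodge symmetry and uniformisation of klt varieties with semistable canonical extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We simplify the proof of a theorem of Greb, Kebekus and Peternell, which
  recognises quasi-\'etale quotients of projective spaces and Abelian varieties
  by semistability of the canonical extension and equality in the
  $\bQ$-Miyaoka-Yau inequality.  After the known reduction to the smooth case,
  both alternatives follow from Hodge symmetry for unitary flat bundles,
  combined with Riemann-Roch in one case and with Serre duality in the other.
  The argument needs no structure theory of manifolds with nef tangent bundle,
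  no result on Fano manifolds, and no earlier characterisation of projective
  space.  It does not assume that the anti-canonical divisor is nef.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The canonical extension and the Miyaoka-Yau equality}

Let $X$ be a complex projective variety of dimension $n \geq 2$ with klt
singularities.  If $m K_X$ is Cartier, $m>0$, then the class
\[
  \tfrac{1}{m} \cdot c_1\bigl(\sO_X(-mK_X)\bigr) \in H^1\bigl(X, \Omega^1_X\bigr)
  = \Ext^1\bigl(\sO_X, \Omega^1_X\bigr)
\]
defines a locally split sequence $0 \to \Omega^1_X \to \sW \to \sO_X \to 0$.
Its dual
\begin{equation}\label{eq:canExt}
  0 \to \sO_X \to \sE_X \to \sT_X \to 0
\end{equation}
is again locally split, and the reflexive sheaf $\sE_X$ is called the
\emph{canonical extension}.  Tian showed that it is semistable on
K\"ahler-Einstein Fano manifolds, \cite{Tia92}.  Whenever $\sE_X$ is semistable
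with respect to an ample divisor $H$, its Bogomolov-Gieseker inequality gives the
$\bQ$-Miyaoka-Yau inequality for $X$.  This paper is about the extremal case,
\begin{equation}\label{eq:MY}
  \frac{n}{2(n+1)} \cdot \what{c}_1\bigl(\Omega^{[1]}_X\bigr)^2 \cdot [H]^{n-2}
  = \what{c}_2\bigl(\Omega^{[1]}_X\bigr) \cdot [H]^{n-2}.
\end{equation}

\subsection{Main result}

Our aim is a short proof of the main theorem of Greb, Kebekus and Peternell,
\cite[Thm.~1.3]{GKP22}, in the following form.

\begin{thm}[Quasi-\'etale uniformisation]\label{thm:main}
  For a projective variety $X$ of dimension\footnote{Equation~\eqref{eq:MY} has
    no meaning for curves.  If it is read as an empty condition, the theorem
    remains true: semistability of $\sE_X$ forces $\deg \sT_X \geq 0$, and the
    converse is shown as in Section~\ref{sec:proof}.} $n \geq 2$ with klt
  singularities, the following two conditions are equivalent.
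  \begin{enumerate}
  \item\label{il:s1} For some ample Cartier divisor $H$, the sheaf $\sE_X$ is
    $H$-semistable and Equation~\eqref{eq:MY} holds.

  \item\label{il:s2} We have $X \cong Y/G$, where $Y$ is $\bP^n$ or an Abelian
    variety, and $G \subset \Aut(Y)$ is a finite group whose action is free in
    codimension one.
  \end{enumerate}
\end{thm}

\begin{rem}[Nefness]
  In \cite{GKP22}, the divisor $-K_X$ is assumed to be nef.  This follows from
  \ref{il:s2}, and we will not use it.
\end{rem}

Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from the next statement.
The simplification lies in the proof of that statement, which occupies
Section~\ref{sec:smooth}.

\begin{prop}[Uniformisation in the smooth case]\label{prop:smooth}
  Let $Y$ be a projective manifold of dimension $n \geq 2$, let $H$ be an ample
  divisor on $Y$, and let
  \begin{equation}\label{eq:ext}
    0 \to \sO_Y \xrightarrow{\ s\ } \sE \to \sT_Y \to 0
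  \end{equation}
  be any extension such that $\sE$ is $H$-semistable and
  $\bigl(2(n+1)c_2(\sE) - n c_1(\sE)^2\bigr) \cdot [H]^{n-2} = 0$.  Then either
  $Y \cong \bP^n$, or $Y$ has a finite \'etale cover by an Abelian variety.
\end{prop}

The idea is as follows.  The bundle $\sEnd(\sE)$ is a successive extension of
unitary flat bundles.  If $\sE$ has positive slope, then Hodge symmetry shows
that such bundles have no higher cohomology, and Riemann-Roch makes them trivial.
The section $s$ then defines a morphism to $\bP^n$, whose degree is one by
Riemann-Roch again.  If $\sE$ has slope zero, then the complex conjugate of Serre
duality splits $\sT_Y$ into unitary flat bundles, and $Y$ is a flat K\"ahler
manifold.

\subsection{Relation to earlier work}

The passage from klt varieties to manifolds is that of \cite{GKP22}: one makes
$\sEnd(\sE_X)$ locally free on a cover, and notes that it locally contains the
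tangent sheaf as a direct summand.  The easy implication
\ref{il:s2}~$\Rightarrow$~\ref{il:s1} is also proved as there.  Apart from
standard facts, we quote three general theorems, stated in
Section~\ref{ssec:quoted}.  They are substantial, and we do not claim to simplify
them.  All three predate \cite{GKP22} and enter the proof given there.

That proof requires four further ingredients:
\begin{itemize}
\item a theory of projectively flat sheaves on singular spaces,
  \cite[Sect.~3]{GKP22},
\item the structure theorem of Demailly, Peternell and Schneider for manifolds
  with nef tangent bundle, \cite[Thm.~3.14]{DPS94},
\item simple connectedness of Fano manifolds, and
\item the Kobayashi-Ochiai characterisation of $\bP^n$, \cite{KO73}.
\end{itemize}
None of these is used here, and no statement of \cite{GKP22} is assumed.  Later
variants of the theorem rest on results of the same kind.  For log smooth pairs,
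Iwai \cite{Iwa21} uses the structure of manifolds with pseudo-effective tangent
bundle, simple connectedness of rationally connected manifolds, and a
Mori-theoretic characterisation of $\bP^n$; he already allows extension classes
other than the canonical one.  For log Fano pairs, Dailly \cite{Dai25} follows
\cite{GKP22} and concludes with the Kobayashi-Ochiai theorem.

\begin{rem}[Sources of the arguments]
  Playing $\chi(\sO_Y) = 1$ against Riemann-Roch is the method by which Serre
  \cite{Ser59} and Kobayashi \cite{Kob61} excluded \'etale covers; we apply it to
  unitary bundles and to the morphism $Y \to \bP^n$.  For related
  characterisations of $\bP^n$ by split jet bundles, see \cite{DRS98}.
  Pairing~\eqref{eq:pairing} below is a version with unitary coefficients of the
  well-known duality between holomorphic $p$-forms and $(n-p)$-forms on
  manifolds with trivial canonical class, compare \cite{GKP16b}.  The conclusion
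  that we draw from it is known, even for foliations with numerically flat
  tangent bundle, \cite[Thm.~4.1]{DPPT24}.
\end{rem}

\section{Conventions and standard facts}

\subsection{Global conventions}

We work over $\bC$.  Varieties and manifolds are irreducible, and on projective
varieties we identify algebraic and analytic coherent sheaves.  A \emph{cover} is
a finite surjection $\gamma : Y \to X$ of normal varieties, and we write
$\gamma^{[*]}\sF := (\gamma^*\sF)^{**}$.

\subsection{Quasi-\'etale covers}

A cover $\gamma : Y \to X$ is \emph{quasi-\'etale} if it is \'etale in
codimension one.  By purity of the branch locus, it is then \'etale over
$X_{\mathrm{reg}}$.  The quasi-\'etale Galois covers are exactly the quotient
maps of finite group actions that are free in codimension one.  If $X$ is klt and
$\gamma$ is quasi-\'etale, then $Y$ is klt, \cite[Prop.~5.20]{KM98}, and
\begin{equation}\label{eq:pullback}
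  \gamma^{[*]}\sE_X \cong \sE_Y
  \qquad\text{and}\qquad
  \gamma^{[*]}\sEnd(\sE_X) \cong \sEnd(\sE_Y).
\end{equation}
Indeed, by reflexivity it suffices to check this over $X_{\mathrm{reg}}$.  There,
$\gamma$ identifies the tangent bundles and pulls $c_1(-K_X)$ back to
$c_1(-K_Y)$.

\subsection{Semistability and Chern classes}

Let $X$ be a projective klt variety of dimension $n \geq 2$ with an ample divisor
$H$, and let $\sF$ be a reflexive sheaf of rank $r$.  Semistability refers to the
slope $\mu(\sF) := c_1(\sF)\cdot[H]^{n-1}/r$.

\begin{fact}[Semistability, {\cite[Thm.~3.1.4 and Lem.~3.2.2]{HL10}}]\label{fact:ss}
  Duals and reflexive tensor products of semistable reflexive sheaves are
  semistable.  Given a cover $\gamma : Y \to X$, the sheaf $\sF$ is
  $H$-semistable if and only if $\gamma^{[*]}\sF$ is $\gamma^*H$-semistable.
\end{fact}

The numbers $\what{c}_1(\sF)^2\cdot[H]^{n-2}$ and
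$\what{c}_2(\sF)\cdot[H]^{n-2}$ are computed on a general complete intersection
surface, where $\sF$ is an orbifold vector bundle, see \cite[Thm.~3.13 and
Lem.~3.16]{GKPT19} and \cite[Sect.~2]{LT18}.  They agree with the usual Chern
numbers for locally free sheaves, and they obey the usual rules for duals,
reflexive tensor products and locally split sequences.  Under a quasi-\'etale
cover, they are multiplied by the degree.  With
$\what{\Delta}(\sF) := 2r\,\what{c}_2(\sF) - (r-1)\,\what{c}_1(\sF)^2$, we have
in particular
\begin{equation}\label{eq:chEnd}
  \what{c}_1\bigl(\sEnd(\sF)\bigr) = 0
  \qquad\text{and}\qquad
  \what{c}_2\bigl(\sEnd(\sF)\bigr)\cdot[H]^{n-2} = \what{\Delta}(\sF)\cdot[H]^{n-2}.
\end{equation}
By \eqref{eq:canExt}, Equation~\eqref{eq:MY} says that
$\what{\Delta}(\sE_X)\cdot[H]^{n-2} = 0$.

\subsection{Unitary bundles}

A holomorphic vector bundle $\sU$ on a projective manifold $Y$ is
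\emph{(irreducible) unitary} if it is the flat bundle of an (irreducible) unitary
representation of $\pi_1(Y)$.  Its real Chern classes then vanish.  For every
polarisation, unitary bundles are semistable of slope zero, and the irreducible
ones are stable, \cite[Thm.~V.8.3]{Kob87}.

The flat metric identifies the complex conjugate of $\sU$ with $\sU^*$.  In a
local parallel unitary frame, conjugation, the operators $\partial$ and
$\bar\partial$, and their adjoints all act componentwise.  Classical Hodge theory
therefore holds with coefficients in $\sU$, see \cite[Sect.~2]{Sim92}.

\begin{fact}[Hodge symmetry]\label{fact:hodge}
  Let $\sU$ be a unitary bundle on a projective manifold $Y$.
  \begin{enumerate}
  \item\label{il:closed} Every holomorphic form on $Y$ with values in $\sU$ is
    closed.  In particular, every global holomorphic section of $\sU$ is
    parallel.

  \item\label{il:conj} For every $q$, conjugation of forms induces an antilinear
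    isomorphism $H^0\bigl(Y, \Omega^q_Y \otimes \sU^*\bigr) \to H^q(Y, \sU)$.
  \end{enumerate}
\end{fact}

A \emph{unitary filtration} of a vector bundle $\sF$ is a chain of subbundles
$0 = \sF_0 \subset \dots \subset \sF_k = \sF$ whose quotients $\sF_j/\sF_{j-1}$
are irreducible unitary.

\begin{rem}[Tensor powers and quotients]\label{rem:quot}
  Suppose that $\sF$ has a unitary filtration.  Then so do its tensor powers,
  because unitary representations are completely reducible.  Moreover, every
  non-zero quotient $\sQ$ of $\sF$ receives a non-zero morphism from an
  irreducible unitary bundle: take $\sF_j/\sF_{j-1}$, for the smallest $j$ such
  that $\sF_j \to \sQ$ is non-zero.
\end{rem}

\subsection{Three quoted theorems}\label{ssec:quoted}

The first theorem is contained in the last sentence of \cite[Thm.~1.4]{LT18},
which builds on the covers constructed in \cite{GKP16a}.

\begin{thm}[Local freeness on a cover, Lu-Taji]\label{thm:LT}
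  Let $X$ be a projective klt variety of dimension $n \geq 2$, let $H$ be ample,
  and let $\sF$ be an $H$-semistable reflexive sheaf with
  $\what{\mathrm{ch}}_1(\sF)\cdot[H]^{n-1} =
  \what{\mathrm{ch}}_2(\sF)\cdot[H]^{n-2} = 0$.  Then $\gamma^{[*]}\sF$ is
  locally free for some quasi-\'etale Galois cover $\gamma : Y \to X$.
\end{thm}

The second is \cite[Thm.~6.1]{GKKP11}; a proof of a few lines appears in
\cite[Thm.~3.8]{Dru14}.

\begin{thm}[Lipman-Zariski for klt varieties]\label{thm:LZ}
  A klt variety with locally free tangent sheaf is smooth.
\end{thm}

The third combines \cite[Thm.~2]{Sim92} with \cite{UY86}.  It is also a case of
\cite[Thm.~IV.4.1]{Nak04}, which is the version cited in \cite{GKP22}.

\begin{thm}[Unitary filtrations, Uhlenbeck-Yau and Simpson]\label{thm:Sim}
  Let $Y$ be a projective manifold of dimension $n \geq 2$ and let $H$ be ample.
  Every $H$-semistable vector bundle $\sF$ on $Y$ with $c_1(\sF) = 0$ and
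  $c_2(\sF)\cdot[H]^{n-2} = 0$ has a unitary filtration.
\end{thm}

\section{Proof of Proposition~\ref*{prop:smooth} (``Uniformisation in the smooth case'')}
\label{sec:smooth}
\setcounter{equation}{0}

By Fact~\ref{fact:ss} and \eqref{eq:chEnd}, Theorem~\ref{thm:Sim} applies to
$\sA := \sEnd(\sE)$, which thus has a unitary filtration.  Since $\sE$ is
semistable and contains $\sO_Y$, we have $\mu(\sE) \geq 0$.  This leaves two
cases.

\subsection{Positive slope}

Assume that $\mu(\sE) > 0$.  We show that $Y \cong \bP^n$.

\subsubsection*{Step 1: The bundle $\sA$ is trivial}

Let $\sU$ be an irreducible unitary bundle and let $q > 0$.  The dual of
\eqref{eq:ext} gives inclusions
\[
  \Omega^q_Y \subseteq (\Omega^1_Y)^{\otimes q} \subseteq (\sE^*)^{\otimes q}.
\]
The last bundle is semistable of negative slope, while $\sU$ is semistable of
slope zero.  Hence $\Hom(\sU, \Omega^q_Y) = 0$, and \ref{il:conj} gives
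$H^q(Y, \sU) = 0$.  Taking $\sU = \sO_Y$, we obtain
\begin{equation}\label{eq:chi}
  H^1(Y, \sO_Y) = 0 \qquad\text{and}\qquad \chi(\sO_Y) = 1.
\end{equation}
For arbitrary $\sU$, the Chern classes vanish and Hirzebruch-Riemann-Roch yields
\[
  h^0(Y, \sU) = \chi(\sU) = \rank \sU \cdot \chi(\sO_Y) > 0.
\]
By \ref{il:closed}, the irreducible representation that defines $\sU$ has a
non-zero invariant vector, so $\sU \cong \sO_Y$.  The bundle $\sA$ is therefore a
successive extension of copies of $\sO_Y$.  All these extensions split, by
\eqref{eq:chi}.

\subsubsection*{Step 2: A morphism to $\bP^n$}

Since $\sA$ is trivial, evaluation at a point identifies the algebra
$H^0(Y, \sA)$ with the algebra of $(n+1) \times (n+1)$-matrices.  The diagonal
matrix units decompose $\sE$ into $n+1$ direct summands, and the other matrix
units are isomorphisms between these.  Thus $\sE \cong \sL^{\oplus (n+1)}$ for a
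line bundle $\sL$.

The section $s$ vanishes nowhere, because its cokernel is locally free.  Its
components define a morphism $f = [s_0 : \dots : s_n] : Y \to \bP^n$, and
$s : \sO_Y \to \sL^{\oplus (n+1)}$ is the pull-back of the first arrow in the
Euler sequence
\begin{equation}\label{eq:euler}
  0 \to \sO_{\bP^n} \to \sO_{\bP^n}(1)^{\oplus (n+1)} \to \sT_{\bP^n} \to 0.
\end{equation}
Comparing cokernels, we find an isomorphism $\sT_Y \cong f^*\sT_{\bP^n}$.  We do
not claim that it is the differential of $f$.

\subsubsection*{Step 3: The morphism $f$ is an isomorphism}

Let $\deg f$ be the topological degree, which is zero if $f$ is not surjective.
By \eqref{eq:chi} and Hirzebruch-Riemann-Roch,
\[
  1 = \chi(\sO_Y) = \int_Y \td(\sT_Y) = \int_Y f^*\td(\sT_{\bP^n})
  = \deg f \cdot \chi(\sO_{\bP^n}) = \deg f.
\]
So $f$ is birational.  Its Jacobian determinant is then a non-zero section of
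$(\det \sT_Y)^* \otimes f^* \det \sT_{\bP^n} \cong \sO_Y$, and hence has no
zeros.  Being \'etale and proper of degree one, $f$ is an isomorphism.

\subsection{Slope zero}

Assume that $\mu(\sE) = 0$.  We show that $Y$ is covered by an Abelian variety.
Evaluation on the nowhere vanishing section $s$ is a surjection $\sA \to \sE$, so
that $\sT_Y$ is a quotient of $\sA$.

\subsubsection*{Step 1: The canonical bundle is unitary}

The line bundle $\omega_Y^* = \det \sT_Y$ has slope zero and is a quotient of
$\sA^{\otimes n}$.  Remark~\ref{rem:quot} gives a non-zero morphism
$\sU \to \omega_Y^*$ from an irreducible unitary bundle.  Its image has slope at
most zero, so stability of $\sU$ forces $\rank \sU = 1$.  The zero divisor of the
morphism then has $H$-degree zero and is empty.  Hence $\omega_Y \cong \sU^*$.

\subsubsection*{Step 2: The tangent bundle is unitary}

Let $\sU$ be any unitary bundle.  By Serre duality, the wedge product of
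Dolbeault classes is a perfect pairing
\[
  H^1(Y, \sU^*) \times H^{n-1}(Y, \omega_Y \otimes \sU) \to H^n(Y, \omega_Y).
\]
By Step~1, all three coefficient bundles are unitary.  Conjugation commutes with
wedge products, so \ref{il:conj} turns this into a perfect pairing
\[
  H^0\bigl(Y, \Omega^1_Y \otimes \sU\bigr) \times
  H^0\bigl(Y, \Omega^{n-1}_Y \otimes \omega_Y^* \otimes \sU^*\bigr)
  \to H^0\bigl(Y, \Omega^n_Y \otimes \omega_Y^*\bigr) = \bC.
\]
Contraction identifies $\Omega^{n-1}_Y \otimes \omega_Y^*$ with $\sT_Y$, and we
have $\alpha \wedge (v \mathbin{\lrcorner} \eta) = \alpha(v)\cdot\eta$ for a
$1$-form $\alpha$, a vector field $v$ and an $n$-form $\eta$.  The pairing
therefore reads
\begin{equation}\label{eq:pairing}
  \Hom(\sT_Y, \sU) \times \Hom(\sU, \sT_Y) \to \bC, \qquad
  (p, \iota) \mapsto \tr(p \circ \iota).
\end{equation}

Now write $\sT_Y = \sP \oplus \sQ$, where $\sP$ is unitary, possibly zero, and of
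the largest possible rank.  Suppose that $\sQ \neq 0$.  As $\sQ$ is a quotient of
$\sA$, Remark~\ref{rem:quot} provides an irreducible unitary bundle $\sU$ and a
non-zero morphism $\iota : \sU \to \sQ \subseteq \sT_Y$.  Since
\eqref{eq:pairing} is perfect, there exists $p : \sT_Y \to \sU$ with
$p \circ \iota \neq 0$.  The endomorphism $p \circ \iota$ is parallel by
\ref{il:closed}, and hence invertible by Schur's lemma.  It follows that
$\sQ \cong \sU \oplus \ker(p|_{\sQ})$, contrary to the choice of $\sP$.  So
$\sT_Y$ is unitary.

\subsubsection*{Step 3: The flat metric is K\"ahler}

Let $e_1, \dots, e_n$ be a local parallel unitary frame of $\sT_Y$, with dual
frame $\alpha_1, \dots, \alpha_n$.  The identity
$\Id_{\sT_Y} = \sum \alpha_j \otimes e_j$ is a global holomorphic $1$-form with
values in a unitary bundle, and is closed by \ref{il:closed}.  Thus
$\alpha_j = dz_j$ for local holomorphic coordinates $z_j$, in which the metric is
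$\sum |dz_j|^2$.  So $Y$ is a compact flat K\"ahler manifold, and its universal
cover is the Euclidean space $\bC^n$.  By Bieberbach's theorem \cite{Bie11}, the
translations in a discrete cocompact group of Euclidean motions form a lattice
$\Lambda$ of finite index.  Applied to $\pi_1(Y)$, this gives a finite \'etale
cover $\bC^n/\Lambda \to Y$.  The torus $\bC^n/\Lambda$ is projective because $Y$
is.  Proposition~\ref{prop:smooth} is proved.  \qed

\begin{rem}[A shortcut]
  After Step~1 of the slope zero case, we know that $c_1(Y) = 0$ in real
  cohomology and that $c_2(Y)\cdot[H]^{n-2} = 0$.  Readers who are content to
  quote the characterisation of torus quotients that follows from Yau's solution
  of the Calabi conjecture, \cite{Yau78} and \cite[Sect.~IV.4]{Kob87}, may skip
  Steps~2 and 3.
\end{rem}

\section{Proof of Theorem~\ref*{thm:main} (``Quasi-\'etale uniformisation'')}
\label{sec:proof}

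Let $\gamma : Y \to X$ be a quasi-\'etale cover and let $H$ be an ample Cartier
divisor on $X$.  By \eqref{eq:pullback}, Fact~\ref{fact:ss} and the
multiplicativity of $\bQ$-Chern numbers, the two conditions in \ref{il:s1} hold
for $(X, H)$ if and only if they hold for $(Y, \gamma^*H)$.

\subsection*{Direction \ref{il:s2} $\Rightarrow$ \ref{il:s1}}

The quotient map $Y \to X$ is quasi-\'etale, so it suffices to verify the two
conditions on $Y$, for every polarisation.  If $Y$ is Abelian, then the extension
class vanishes and $\sE_Y \cong \sO_Y^{\oplus (n+1)}$.  If $Y = \bP^n$, then
\eqref{eq:canExt} and \eqref{eq:euler} are both given by non-zero elements of the
one-dimensional space $H^1(\bP^n, \Omega^1_{\bP^n})$, so that
$\sE_Y \cong \sO_{\bP^n}(1)^{\oplus (n+1)}$.  A direct sum of copies of one line
bundle is semistable for every polarisation and has $\what{\Delta} = 0$.

\subsection*{Direction \ref{il:s1} $\Rightarrow$ \ref{il:s2}}

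By Fact~\ref{fact:ss} and \eqref{eq:chEnd}, Theorem~\ref{thm:LT} applies to
$\sEnd(\sE_X)$.  In view of \eqref{eq:pullback}, we obtain a quasi-\'etale Galois
cover $\gamma : Y \to X$ such that $\sEnd(\sE_Y)$ is locally free.  Locally on
$Y$ we have $\sE_Y \cong \sO_Y \oplus \sT_Y$, which exhibits $\sT_Y$ as a direct
summand of $\sEnd(\sE_Y)$.  So $\sT_Y$ is locally free, and the klt variety $Y$
is smooth by Theorem~\ref{thm:LZ}.

We may now apply Proposition~\ref{prop:smooth} to $\sE_Y$ and $\gamma^*H$.  If
$Y \cong \bP^n$, then $\gamma$ is the required quotient map.  Otherwise, there is
a finite \'etale cover $A \to Y$ by an Abelian variety.  The composition
$A \to X$ is \'etale over $X_{\mathrm{reg}}$, and so is its Galois closure
$A' \to X$.  The induced cover $A' \to A$ is quasi-\'etale with smooth target,
hence \'etale.  Therefore $A'$ is an Abelian variety, and $A' \to X$ is the
required quotient map.  \qed

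\end{document}
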